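\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm,includehead=true,includefoot=true]{geometry}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\cB{\mathcal B}
\def\cQ{\mathcal Q}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Global stability of a boundary in heterogeneous media]{Competition in heterogeneous media: Global stability and sharp formation time of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a system of two competing species that diffuse slowly along monotonic gradients, used by Perthame, Qui\~ninao and Touboul to describe neuronal differentiation. We prove that, when the diffusion $\e$ is small, it has a single stationary solution and that this solution attracts all nonnegative initial conditions. This solves the problem left open by these authors. We also determine the worst-case distance to equilibrium, up to constant factors, at all times. In particular, the boundary forms in time $|\log\e|/(2\kappa\sqrt\e)+O(\e^{-1/2})$, where $-\kappa$ is the slope of the local wave speed at its zero. Global stability itself requires no assumption on the coexistence states inside the tissue. It holds for every $\e$ under an explicit condition on the diffusivities, and counterexamples show that it does not hold for every $\e$ in general.
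\end{abstract}

\maketitle

\section{Introduction}

Two classical mechanisms can divide a developing tissue into territories. In that of Turing~\cite{Turing}, reaction and diffusion create a pattern whose position may depend on the initial state. In that of Wolpert~\cite{Wolpert}, each cell reads its position from a chemical gradient. Perthame, Qui\~ninao and Touboul~\cite{PQT} analyzed a model combining the two. Starting from one particular initial condition, they constructed a monotonic stationary solution, and they showed that it develops a sharp boundary as the diffusion vanishes.

For this boundary to be reproducible, every initial condition has to produce it. This was observed numerically in~\cite{PQT}, and that paper ends by stating it as an open problem. Here we solve the problem, compute how long the convergence takes, and examine which assumptions it really needs.

\subsection{Biological motivation}
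The two species are homeoproteins. They activate their own expression, repress each other, and pass between neighboring cells at a low rate~\cite{QPT}. Opposite morphogen gradients favor one of them at each end of the tissue. In between lies a zone where an isolated cell can adopt either fate, so that without diffusion the tissue retains any disorder initially present there. Diffusion must erase this memory, and it must do so within the duration of development. Both the outcome and its time scale therefore matter.

\subsection{General model and main results}
We consider nonnegative solutions, with bounded initial data, of
\begin{equation}\label{eq:P}
\begin{cases}
\partial_tA-\e d_A\partial_{xx}A=A\,H_A(x,A,B),\qquad 0<x<1,\ t>0,\\[3pt]
\partial_tB-\e d_B\partial_{xx}B=B\,H_B(x,A,B),\\[3pt]
A-\sqrt\e\,\partial_xA=F_A(0),\quad B-\sqrt\e\,\partial_xB=0\qquad\text{at }x=0,\\[3pt]
A+\sqrt\e\,\partial_xA=0,\quad B+\sqrt\e\,\partial_xB=F_B(1)\qquad\text{at }x=1.
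\end{cases}
\end{equation}
Here $d_A,d_B>0$ and $H_A,H_B\in C^2([0,1]\times[0,\infty)^2)$. We always assume:
\begin{itemize}
\item[(H1)] $\partial_xH_A<0<\partial_xH_B$, $\ \partial_BH_A<0$ and $\partial_AH_B<0$.
\item[(H2)] For each $x$, the function $H_A(x,\cdot,0)$ has a single zero $F_A(x)>0$, where $\partial_AH_A<0$. The function $H_B(x,0,\cdot)$ has a single zero $F_B(x)>0$, where $\partial_BH_B<0$.
\end{itemize}
Thus $F_A,F_B$ are $C^2$ and $F_A'<0<F_B'$. A \emph{coexistence state} at $x$ is a solution of $H_A=H_B=0$ with $A,B>0$. We use two further assumptions, the second of which implies the first.
\begin{itemize}
\item[(H3)] \emph{Monostable ends.} There is no coexistence state at $x=0$ or at $x=1$, and
\[
H_B(0,F_A(0),0)<0<H_A(0,0,F_B(0)),\qquad H_A(1,0,F_B(1))<0<H_B(1,F_A(1),0).
\]
\item[(H4)] \emph{A bistable zone.} There are $0<x_b<x_a<1$ such that $H_B(x,F_A(x),0)$ has the sign of $x-x_a$ and $H_A(x,0,F_B(x))$ has the sign of $x_b-x$. There is no coexistence state for $x\notin(x_b,x_a)$. For $x\in(x_b,x_a)$ there is exactly one, and it is a saddle: $\partial_AH_A\,\partial_BH_B-\partial_BH_A\,\partial_AH_B<0$ there.
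\end{itemize}
Assumptions (H1), (H2), (H4) are those of~\cite{PQT}, in the form in which they are used there: strict inequalities hold up to the boundary, the bistable zone is interior, and the list of equilibria is complete.

A \emph{wave} at $x\in(x_b,x_a)$, with speed $c$, is a pair $(a,b)$ with $a'\le0\le b'$ that solves
\begin{equation}\label{eq:TW}
d_Aa''+ca'+aH_A(x,a,b)=0,\qquad d_Bb''+cb'+bH_B(x,a,b)=0\qquad\text{on }\R
\end{equation}
and connects $(F_A(x),0)$ at $-\infty$ to $(0,F_B(x))$ at $+\infty$.

We say that \eqref{eq:P} is \emph{globally stable} if it has exactly one nonnegative stationary solution $(A_\e,B_\e)$, this solution satisfies $A_\e'<0<B_\e'$, and every solution converges to it uniformly as $t\to\infty$. We then denote by $\lambda_\e$ the principal eigenvalue of the linearized problem, with the convention that $\lambda_\e>0$ means stability. For $M\ge\max(F_A(0),F_B(1))$ we set
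\[
\mathcal E_p(t)=\sup\big\|(A,B)(t,\cdot)-(A_\e,B_\e)\big\|_{L^p(0,1)},
\]
the supremum being over all initial data with values in $[0,M]^2$.

\begin{theo}\label{th:main}
Assume {\rm(H1), (H2), (H4)}. There is exactly one point $x^*\in(x_b,x_a)$ carrying a wave of speed zero. Near $x^*$ the wave speed $c(x)$ is well defined and $C^1$, and $\kappa:=-c'(x^*)>0$. There is $\e_0>0$ such that the following holds for $\e<\e_0$.
\begin{itemize}
\item[(i)] System \eqref{eq:P} is globally stable.
\item[(ii)] For a suitable translate $(a,b)$ of the wave at $x^*$, uniformly in $x\in[0,1]$,
\[
A_\e(x)=\frac{F_A(x)}{F_A(x^*)}\,a\Big(\frac{x-x^*}{\sqrt\e}\Big)+O(\sqrt\e),\qquad
B_\e(x)=\frac{F_B(x)}{F_B(x^*)}\,b\Big(\frac{x-x^*}{\sqrt\e}\Big)+O(\sqrt\e).
\]
\item[(iii)] We have $\lambda_\e=\kappa\sqrt\e+O(\e)$ and, for all $t\ge0$,
\begin{equation}\label{eq:rate}
\mathcal E_1(t)\asymp e^{-\lambda_\e t},\qquad \mathcal E_\infty(t)\asymp\min\big\{1,\ \e^{-1/2}e^{-\lambda_\e t}\big\}.
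\end{equation}
Here $\asymp$ stands for upper and lower bounds with constants independent of $t$ and $\e$.
\end{itemize}
\end{theo}

Consequently, for each small fixed $\delta>0$, the time after which all these solutions stay within $\delta$ of equilibrium in the uniform norm is
\begin{equation}\label{eq:time}
T_\e=\frac{|\log\e|}{2\kappa\sqrt\e}+O\Big(\frac1{\sqrt\e}\Big).
\end{equation}
Our second result describes the range of validity of point (i).

\begin{theo}\label{th:range}
Assume {\rm(H1), (H2)}.
\begin{itemize}
\item[(i)] Under {\rm(H3)}, system \eqref{eq:P} is globally stable for all small $\e$, and $\lambda_\e\ge m\sqrt\e$ for some $m>0$.
\item[(ii)] The system is globally stable for all large $\e$. It is so for every $\e>0$ if
\begin{equation}\label{eq:D}
-d_AA\le AH_A\le d_A(F_A(0)-A),\qquad -d_BB\le BH_B\le d_B(F_B(1)-B)
\end{equation}
on $[0,1]\times[0,F_A(0)]\times[0,F_B(1)]$.
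\item[(iii)] For every $\e>0$, some Lotka--Volterra system satisfying {\rm(H4)} has two distinct monotonic stationary solutions. Moreover, some Lotka--Volterra system that is bistable on all of $[0,1]$ has two such solutions for every $\e\le1$.
\end{itemize}
\end{theo}

Point (i) allows any number of coexistence states inside the tissue, stable, unstable or degenerate. Point (iii) shows that neither the smallness of $\e$ nor the assumption on the ends can simply be removed.

The closest earlier result is~\cite[Theorem 1.1]{PQT}. It gives one monotonic stationary solution and its a.e.\ convergence to a profile with a jump at a point of $[x_b,x_a]$ where $c$ vanishes. It does not give uniqueness for fixed $\e$, attraction, or rates. Global stability for small diffusion is known when the local kinetics have a single attracting equilibrium~\cite{HLM,LL}, which excludes a bistable zone. For scalar bistable equations, stable layers and their small eigenvalues were studied in~\cite{AMP,HS}, and layer motion in~\cite{FH}. Interface motion on bounded time intervals for an inhomogeneous competition system was obtained in~\cite{HKMN}. The theory of the waves \eqref{eq:TW} is classical~\cite{Gardner,Kanon,VVV}, and we include short proofs of the facts we need.

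We borrow the extremal solutions and the blow-up at the front from~\cite{PQT}, the sliding method from~\cite{BN}, and the idea of perturbing a shifted front from Fife and McLeod~\cite{FM}. Deducing uniqueness from the stability of all stationary solutions is also a familiar strategy, see~\cite{HLM,LL}. Two constructions are specific to this paper. The first is a boundary correction that turns the derivative of any monotonic stationary solution into a supersolution of the linearized problem. The second is a family of barriers, built on the exact stationary solution, that relax at the exact rate $\lambda_\e$.

Section~\ref{sec:par} reduces global stability to a linear question and proves points (ii) and (iii) of Theorem~\ref{th:range}. Section~\ref{sec:small} proves point (i). The front and the eigenvalue are analyzed in Section~\ref{sec:front}, and \eqref{eq:rate} is established in Section~\ref{sec:rate}. Section~\ref{sec:app} returns to neuronal differentiation, with a case where $\kappa$ is explicit.

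\section{Analysis of the parabolic problem}\label{sec:par}

Throughout, $\eta=\sqrt\e$, and $C,m$ denote positive constants independent of $\e$. Inequalities between vectors are componentwise, and $u\ll v$ means that both are strict. A scalar added to or compared with a vector acts on both components. Set
\[
U=(A,-B),\quad D=\operatorname{diag}(d_A,d_B),\quad f=(AH_A,-BH_B),\quad E_+=(F_A,0),\quad E_-=(0,-F_B).
\]
With $\cB U=(U(0)-\eta U'(0),\,U(1)+\eta U'(1))$, system \eqref{eq:P} becomes
\[
\mathcal N[U]:=\partial_tU-\eta^2D\partial_{xx}U-f(x,U)=0,\qquad \cB U=(E_+(0),E_-(1)).
\]
We write
\[
J=\partial_Uf=\begin{pmatrix}H_A+A\partial_AH_A&-A\partial_BH_A\\-B\partial_AH_B&H_B+B\partial_BH_B\end{pmatrix},\qquad g=-\partial_xf=(-A\partial_xH_A,\ B\partial_xH_B).
\]
On the box $\cQ=\{E_-(1)\le U\le E_+(0)\}$, the off-diagonal entries of $J$ are nonnegative and $g\ge m(A,B)$. The symmetry $(x,A,B)\mapsto(1-x,B,A)$ preserves our assumptions, so each statement has a \emph{mirror} version.

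Some of our barriers leave the quadrant $A,B\ge0$ slightly. We therefore extend $H_A,H_B$ to $C^2$ functions satisfying (H1) in a neighborhood of it. The comparison principle remains valid when one of the two functions compared stays in the quadrant. Indeed, $f_1$ is nondecreasing in $U_2$ whenever $A\ge0$, and $f_2$ is nondecreasing in $U_1$ whenever $B\ge0$.

\subsection{The extremal solutions}
Let $\underline U$ and $\overline U$ be the solutions with constant initial data $E_-(1)$ and $E_+(0)$. Point (a) below is essentially~\cite[Section 2]{PQT}.

\begin{lemme}\label{lem:ext}
{\rm(a)} $\underline U$ and $\overline U$ take values in $\cQ$ and are nonincreasing in $x$. The first is nondecreasing in $t$ and the second is nonincreasing in $t$. Both converge uniformly to stationary solutions.

{\rm(b)} There are $C,m$, depending on $M$, such that every solution with $0\le A,B\le M$ at time $0$ satisfies
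\begin{equation}\label{eq:sand}
\underline U(s)-Ce^{Cs-mt}\le U(t+s)\le\overline U(s)+Ce^{Cs-mt},\qquad s,t\ge0.
\end{equation}
In particular, all nonnegative stationary solutions lie between $\underline U(s)$ and $\overline U(s)$.
\end{lemme}

\begin{proof}
The constants $E_-(1)$ and $E_+(0)$ are a subsolution and a supersolution. This gives the invariance of $\cQ$, the monotonicity in time and the convergence. For a solution with values in $\cQ$, the function $w=-\eta\,\partial_xU$ satisfies
\[
\partial_tw-\eta^2D\partial_{xx}w-Jw=\eta g\ge0,\quad w(t,0)=E_+(0)-U(t,0)\ge0,\quad w(t,1)=U(t,1)-E_-(1)\ge0 .
\]
So regular nonincreasing data that satisfy the boundary conditions remain nonincreasing. The constant $E_-(1)$ is a uniform limit of such data, namely $E_-(1)+\frac{E_+(0)-E_-(1)}{1+n\eta}(1-nx/3)_+^3$, and the same holds for $E_+(0)$. This proves (a).

For (b), we have $A\le r(t)$, where $\dot r=rH_A(0,r,0)$ and $r(0)=\max(M,F_A(0))$, and similarly for $B$. By (H2), $U(t)$ is therefore within $Ce^{-mt}$ of $\cQ$. The solution issued from the projection of $U(t)$ onto $\cQ$ lies between $\underline U$ and $\overline U$. Gr\"onwall's lemma in the uniform norm gives \eqref{eq:sand}.
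\end{proof}

\subsection{A criterion for global stability}
Let $U$ be a \emph{monotonic} stationary solution, that is, a nonincreasing one with values in $\cQ$. Then $A,B>0$ on $[0,1]$. Indeed, $A(0)=0$ would give $A'(0)<0$, while any other zero of $A$ would be a double zero and would force $A\equiv0$. Set
\[
L=\eta^2D\partial_{xx}+J(x,U(x)),\qquad w=-\eta U'.
\]
Differentiating the equation gives
\begin{equation}\label{eq:w}
-Lw=\eta g\gg0 .
\end{equation}
Hence $w\gg0$ in $(0,1)$. This extends to the endpoints. We have $w(0)=(F_A(0)-A(0),B(0))$, and $A(0)=F_A(0)$ would give $A'(0)=0<A''(0)$. The endpoint $x=1$ is symmetric.

By the Krein--Rutman theorem there are $\lambda\in\R$ and $\psi\gg0$ on $[0,1]$ such that $-L\psi=\lambda\psi$ and $\cB\psi=0$. Comparing $\psi$ with the smallest multiple of $Z$ lying above it gives the standard bound
\begin{equation}\label{eq:test}
Z\gg0,\quad \cB Z\ge0,\quad -LZ\ge\mu Z\qquad\Longrightarrow\qquad\lambda\ge\mu .
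\end{equation}

\begin{prop}\label{prop:crit}
If $\lambda>0$ for every monotonic stationary solution, then \eqref{eq:P} is globally stable.
\end{prop}

\begin{proof}
Let $\mathcal M$ be the closed convex set of continuous nonincreasing maps $[0,1]\to\cQ$. Choose $K>0$ such that $J+KI$ has nonnegative entries on $[0,1]\times\cQ$. For $U\in\mathcal M$, let $V=\mathcal TU$ solve
\[
-\eta^2DV''+KV=f(x,U)+KU,\qquad\cB V=(E_+(0),E_-(1)).
\]
The right-hand side is nonincreasing in $x$ and takes values in $K\cQ$. So $V$ takes values in $\cQ$, the boundary conditions give $V'\le0$ at both ends, and the maximum principle gives $V'\le0$ everywhere. Thus $\mathcal T$ is a compact self-map of $\mathcal M$, and its fixed points are the monotonic stationary solutions.

At a fixed point, $\mathcal T'=\mathcal G(J+KI)$, where $\mathcal G$ is the inverse of $K-\eta^2D\partial_{xx}$ under the condition $\cB=0$. This operator is positive, and $\mathcal T'\psi=\psi-\lambda\mathcal G\psi\ll\psi$. Hence $\mathcal T$ is a strict contraction near the fixed point for the norm $\max_i\|v_i/\psi_i\|_\infty$. Each fixed point is therefore isolated and has index $1$ relative to $\mathcal M$. The fixed point index of a compact self-map of a bounded closed convex set is additive and has total value $1$~\cite[Section 11]{Amann}. So there is exactly one fixed point.

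It follows that $\underline U$ and $\overline U$ have the same limit. We conclude by letting $t\to\infty$, and then $s\to\infty$, in \eqref{eq:sand}.
\end{proof}

\subsection{Diffusion of arbitrary size}

\begin{proof}[Proof of Theorem~\ref{th:range}(ii)]
Let $U$ be a monotonic stationary solution. Both components of $Z$ may be taken equal to $1+x(1-x)/\eta$. Then $\cB Z=0$ and $-LZ\ge2\eta\min(d_A,d_B)-C(1+1/\eta)$, so $\lambda>0$ for large $\eta$.

Next, the equation and the boundary conditions give
\[
(w_1-\eta w_1')(0)=\big(F_A(0)-A-AH_A/d_A\big)(0),\qquad (w_1+\eta w_1')(1)=\big(A+AH_A/d_A\big)(1),
\]
and mirror identities for $w_2$. So \eqref{eq:D} implies $\cB w\ge0$, and $\lambda>0$ follows from \eqref{eq:w} and \eqref{eq:test}. In both cases Proposition~\ref{prop:crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:range}(iii)]
Take $d_A=d_B=d$ and
\[
H_A=2+\varphi(x)-A-2B,\qquad H_B=2-\varphi(x)-B-2A,
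\]
where $\varphi$ is smooth, $\varphi'<0$ and $\varphi(1-x)=-\varphi(x)$. If $\varphi(0)=1$, then (H4) holds, with $\varphi(x_b)=2/3=-\varphi(x_a)$.

Given $\e$, put $\sigma=1/100$ and $\zeta(x)=e^{(x-1)/(\eta\sqrt d)}$. Fix $d$ so small that $\sigma\ge3\sqrt d$ and $\zeta(0)\le\sqrt d$. Let $r$ solve $\e d\,r''=2|\varphi|$ with $r(0)=r'(0)=0$. Choose $\varphi$ with $\varphi(0)=1$ and with $\|\varphi\|_{L^1}$ so small that $r\le\sigma$ and $\eta r'\le\sigma$. Define
\[
\tilde A=\tfrac32-\sigma\zeta+r\in[1,2],\qquad\tilde B=\tfrac18+\sigma\zeta .
\]
At $(x,\tilde A,\tilde B)$ we have $H_A\ge\varphi+\frac15$ and $H_B\le-\frac1{10}$. Therefore
\[
\e d\tilde A''+\tilde AH_A\ge\tfrac15-\sigma>0,\qquad \e d\tilde B''+\tilde BH_B\le\sigma-\tfrac1{80}<0 .
\]
At $x=0$ we have $\tilde A-\eta\tilde A'\le2$ and $\tilde B-\eta\tilde B'\ge0$. At $x=1$ we have $\tilde A+\eta\tilde A'\le0$ and $\tilde B+\eta\tilde B'\ge3$. So $(\tilde A,-\tilde B)$ is a subsolution, and the limit of $\overline U$ satisfies $A\ge1>B$ on $[0,1]$. Its mirror image is a different monotonic stationary solution.

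For the second claim take $\varphi(0)=1/10$ and $r=0$, which makes every point bistable. Now $H_A\ge1/10$, and the same inequalities show that we have a subsolution. A single $d$ serves for all $\e\le1$, because $\zeta(0)\le\eta\sqrt d$.
\end{proof}

\section{Asymptotic analysis as $\e$ vanishes and uniqueness}\label{sec:small}

In this section we assume (H3). We first show that each species takes over its own end of the tissue in time $O(1/\eta)$. We then use this to correct the boundary values of $w$.

\subsection{The frozen system}
Blowing up a stationary solution at a point $x$ leads to
\begin{equation}\label{eq:frozen}
Du''+f(x,u)=0,\qquad u=(a,-b)\in\cQ,\qquad u'\le0 .
\end{equation}
The limits of a solution at infinity are zeros of $f(x,\cdot)$. As before, either $a>0$ or $a\equiv0$.

\begin{lemme}\label{lem:frozen}
Let $u$ solve \eqref{eq:frozen} on a right half-line, with $a>0$, and let $E=u(+\infty)$.
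\begin{itemize}
\item[(a)] If $a(+\infty)=0$, then $E=E_-(x)$ and $H_A(x,0,F_B(x))\le0$.
\item[(b)] Under {\rm(H4)}, if $E$ is the saddle, then $u$ is constant.
\item[(c)] Under {\rm(H4)}, if $E=E_-(x)$, then $x>x_b$.
\end{itemize}
\end{lemme}

\begin{proof}
(a) If $H_A>0$ at $E$, then $a$ is eventually concave, positive, and tends to $0$. This is impossible. Since $H_A(x,0,0)>0$, the claim follows.

(b) The matrix $D^{-1}J(x,E)$ has positive off-diagonal entries and negative determinant. So it has an eigenvalue $\mu>0$ with a left eigenvector $\ell\gg0$. The function $h=\ell\cdot(u-E)\ge0$ tends to $0$ and satisfies $h''=-\mu h+O(h^2)$. It is eventually concave, hence eventually zero, and $u\equiv E$.

(c) By (a), we only have to exclude $x=x_b$. We drop $x$ from the notation and translate so that $u$ is defined on $[0,\infty)$. Near $(0,F_B)$, the set $\{H_B=0\}$ is a $C^2$ graph $B=\beta(A)$ with $\beta'<0$.

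We claim that $H_A(s,\beta(s))>0$ for small $s>0$. For $B\in[0,F_B]$, let $\alpha(B)$ be the largest $A\in[0,F_A]$ with $H_B(A,B)\ge0$. This is a continuous function, positive for $B<F_B$. Since $H_B(F_A,0)<0$, we have $\alpha(0)<F_A$, and so $H_A(\alpha(0),0)>0$. If $H_A(\alpha(B),B)=0$ for some $B\in(0,F_B)$, then $\alpha(B)<F_A$, and $(\alpha(B),B)$ is a coexistence state. There is none at $x_b$, which proves the claim.

For $0\le y\le l$, set $\tilde a=s_0(1-y/l)^2$ and $\tilde b=\beta(\tilde a)$. If $s_0$ is small, then
\[
\tilde a''>0,\qquad \tilde b''=\frac{2s_0}{l^2}\big(\beta'(\tilde a)+2\tilde a\beta''(\tilde a)\big)<0 .
\]
So $\tilde u=(\tilde a,-\tilde b)$ satisfies $D\tilde u''+f(\tilde u)\gg0$ for every $l$. We have $b<F_B$ everywhere, since otherwise $b\equiv F_B$ on a half-line, whereas $H_B(a,F_B)<0$. Decreasing $s_0$, we may thus assume that $\tilde u\ll u$ at $y=0$ and at $y=l$, for every $l$. The inequality $\tilde u\ll u$ holds on $[0,l]$ for small $l$, and it fails for large $l$ because $a\to0$. At the first $l$ where it fails, $\tilde u$ touches $u$ from below at an interior point. This contradicts the strict differential inequality.
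\end{proof}

\subsection{Invasion from the ends}
We say that $A$ \emph{invades at $x$} if $H_B(x,F_A(x),0)<0$ and every solution of \eqref{eq:frozen} on $\R$ with $u(-\infty)=E_+(x)$ is constant. The mirror property defines invasion by $B$.

By (H3), $H_A(0,\cdot)$ and $H_B(0,\cdot)$ have no common zero in $\cQ$. Hence there is $\delta>0$ such that, for $x\le\delta$, there is no coexistence state and the inequalities of (H3) at $x=0$ persist. Lemma~\ref{lem:frozen}(a) then shows that $A$ invades on $[0,\delta]$. Likewise, we may assume that $B$ invades on $[1-\delta,1]$.

\begin{lemme}\label{lem:inv}
Suppose that $A$ invades at every point of $[0,x_1]$, with $x_1<1$, and let $\rho>0$. There is $T$ such that, for small $\e$ and $t\ge T/\eta$,
\[
\underline U(t,x)\ge E_+(x)-\rho\quad\text{on }[0,x_1],\qquad \overline U(t,x)\le E_+(x)+\rho\quad\text{on }[0,1].
\]
\end{lemme}

\begin{proof}
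For the second bound, note that $SH_A(x,S,0)\le-2m$ when $\rho\le S-F_A(x)\le F_A(0)$, for some $m>0$. For small $\e$, the function $F_A(x)+\max(\rho,F_A(0)-mt)$ is then a supersolution of the equation for $A$ with $B=0$. This gives the bound.

For the first bound, we may take $\rho$ so small that, for $x\le x_1$, the only zero of $f(x,\cdot)$ in $\cQ$ with $A\ge F_A(x)-\rho$ is $E_+(x)$. Indeed, such a zero has $B=O(\rho)$ and $A\le F_A(x)$, so that $H_B<0$ there.

Let $\Pi(t,x)$ be the property $\underline U(t,x)\ge E_+(x)-\rho$. Once true, it remains true at later times. We claim that there is $T$ with the following property for small $\e$:
\begin{center}
if $x_0=0$, or if $x_0\le x_1$ and $\Pi(t_0,x_0)$ holds, then $\Pi(t_0+T,\cdot)$ holds on $[x_0,x_0+\eta]$.
\end{center}
The lemma follows by applying this $O(1/\eta)$ times.

Suppose the claim fails along sequences $\eta_n\to0$, $T_n\to\infty$, $t_n$ and $x_n\to\bar x$. By parabolic estimates, a subsequence of $\underline U(t_n+t,x_n+\eta_ny)$ converges locally uniformly for $t>0$. The limit $v$ solves the parabolic system frozen at $\bar x$, is nondecreasing in $t$, and is nonincreasing in $y$. As $t\to\infty$, it converges locally uniformly to a solution $u$ of \eqref{eq:frozen}. We may assume that one of two cases occurs.

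If $x_n/\eta_n$ converges, then $\bar x=0$, and $u$ is defined on a half-line with $u-u'=E_+(0)$ at its endpoint. So $a>0$. By Lemma~\ref{lem:frozen}(a) and (H3), $u(+\infty)=E_+(0)$. Since $u$ is nonincreasing with values in $\cQ$, we get $u\equiv E_+(0)$.

If $x_n/\eta_n\to\infty$, then $u$ is defined on $\R$ and $u(0)\ge E_+(\bar x)-\rho$. So $u(-\infty)=E_+(\bar x)$, and $u\equiv E_+(\bar x)$ because $A$ invades at $\bar x$.

In both cases, $v(T,\cdot)\ge E_+(\bar x)-\rho/2$ on $[0,1]$ for some fixed $T$. Then $\Pi(t_n+T,\cdot)$ holds on $[x_n,x_n+\eta_n]$ for large $n$, a contradiction.
\end{proof}

\subsection{Stability of the monotonic solutions}

\begin{proof}[Proof of Theorem~\ref{th:range}(i)]
Let $U$ be any monotonic stationary solution. By Proposition~\ref{prop:crit}, it suffices to prove that $\lambda\ge m\eta$. By Lemmas~\ref{lem:ext} and~\ref{lem:inv}, $U\to E_+$ uniformly on $[0,\delta]$ as $\e\to0$, independently of the choice of $U$. So there is $m_0>0$ with
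\begin{equation}\label{eq:left}
A\partial_AH_A\le-m_0,\qquad H_B\le-m_0,\qquad B=o(1)\qquad\text{on }[0,\delta].
\end{equation}

\noindent{\it 1st step. Logarithmic derivatives.} The nonnegative functions $\ell_A=-\eta A'/A$ and $\ell_B=\eta B'/B$ solve
\[
\eta\ell_A'=\ell_A^2+H_A/d_A,\quad\ell_A(1)=1,\qquad\qquad\eta\ell_B'=-\ell_B^2-H_B/d_B,\quad\ell_B(0)=1 .
\]
Integrating the first equation backward and the second forward, we find $\ell_A,\ell_B\le C$ on $[0,1]$. We also find $\ell_B\ge\ell_0:=\min(1,\sqrt{m_0/d_B})$ on $[0,\delta]$. Together with the equation for $U$, the upper bounds give, componentwise,
\begin{equation}\label{eq:harnack}
|w|+\eta|w'|\le C\,(A,B).
\end{equation}

\noindent{\it 2nd step. A boundary corrector.} Let $Z^0=e^{-kx/\eta}(A,KB)$. Using the equations for $A$ and $B$, we compute
\begin{align*}
e^{kx/\eta}(LZ^0)_1/A&=d_Ak(k+2\ell_A)+A\partial_AH_A-KB\partial_BH_A,\\
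e^{kx/\eta}(LZ^0)_2/B&=d_BKk(k-2\ell_B)-A\partial_AH_B+KB\partial_BH_B .
\end{align*}
Fix $k\in(0,\ell_0]$ so small that $d_Ak(k+2\ell_A)\le m_0/2$. Then fix $K\ge1$ such that $d_BKk\ell_0\ge1+\max|A\partial_AH_B|$, the maximum being over $[0,1]\times\cQ$. By \eqref{eq:left}, both expressions are negative on $[0,\delta]$ for small $\e$. They are bounded on $[\delta,1]$. Hence
\[
-LZ^0\ge-Ce^{-k\delta/\eta}(A,B)\qquad\text{on }[0,1].
\]
At $x=0$ we have $Z^0-\eta(Z^0)'=((1+\ell_A+k)A,\ kKB)\ge k(A,B)$. At $x=1$ we have $|Z^0+\eta(Z^0)'|\le Ce^{-k/\eta}(A,B)$.

\noindent{\it 3rd step. Conclusion.} Let $Z^1$ be the mirror corrector, and set $Z=w+N(Z^0+Z^1)$. By \eqref{eq:harnack}, $\cB Z\ge0$ for a large fixed $N$ and small $\e$. Moreover $0\ll Z\le C(A,B)$. By \eqref{eq:w},
\[
-LZ\ge\big(m\eta-Ce^{-m/\eta}\big)(A,B)\ge m'\eta Z
\]
for some $m'>0$. We conclude with \eqref{eq:test}.
\end{proof}

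\section{Characterization of the front}\label{sec:front}

From now on we assume (H4) and take $\e$ small. Theorem~\ref{th:main}(i) is a special case of what we have just proved. We write $U_\e$ for the stationary solution, and $L,w,\psi,\lambda=\lambda_\e$ for the associated objects.

The matrices $J(x,E_\pm(x))$ are triangular, with negative diagonal where $E_\pm(x)$ is stable. Given $x_b<x'<x''<x_a$, the vectors $p_+=(1,\nu)$ and $p_-=(\nu,1)$ therefore satisfy, for small $\nu,\gamma>0$,
\begin{equation}\label{eq:p}
J(x,E_+(x))p_+\le-3\gamma p_+\ \text{ on }[0,x''],\qquad J(x,E_-(x))p_-\le-3\gamma p_-\ \text{ on }[x',1].
\end{equation}
We always take $(x',x'')$ to contain the points under consideration. Let $p(y)\gg0$ be a smooth function equal to $p_+$ for $y\le-1$ and to $p_-$ for $y\ge1$.

\subsection{The standing wave}
We write waves as $u=(a,-b)$. By the strong maximum principle, they satisfy $u'\ll0$.

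\begin{lemme}\label{lem:slide}
Let $u_1,u_2$ be waves at $x_1\le x_2$, with speeds $c_1\le c_2$. Then $x_1=x_2$, $c_1=c_2$, and $u_2$ is a translate of $u_1$.
\end{lemme}

\begin{proof}
Each $u^s=u_1(\cdot-s)$ is a supersolution of the equation of $u_2$, and $u^s(\pm\infty)\ge u_2(\pm\infty)$. By \eqref{eq:p}, there are $R,q_0>0$ such that $u_2-qp$ is a strict subsolution on $|y|\ge R$ for all $q\in(0,q_0]$. Suppose that
\begin{equation}\label{eq:adm}
u^s\gg u_2\ \text{ on }[-R,R],\qquad u^s\ge u_2-q_0p\ \text{ on }\R .
\end{equation}
As $q$ decreases from $q_0$ to $0$, the function $u_2-qp$ cannot touch $u^s$ in $[-R,R]$, outside it, or at infinity. Hence $u^s\ge u_2$.

Condition \eqref{eq:adm} holds for large $s$. Let $s_*$ be the least $s$ such that $u^s\ge u_2$, which is finite. If $u^{s_*}\gg u_2$ on $\R$, then \eqref{eq:adm} holds for slightly smaller $s$, which is impossible. So the two functions touch, and they coincide by the strong maximum principle. Subtracting their equations gives $(c_2-c_1)u_2'+f(x_2,u_2)-f(x_1,u_2)=0$. Both contributions are nonpositive, so $c_1=c_2$ and $x_1=x_2$.
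\end{proof}

By Lemma~\ref{lem:frozen}, $A$ invades at every $x<x_a$ that carries no wave of speed zero. The same holds for $B$ at every such $x>x_b$. If no point of $(x_b,x_a)$ carried such a wave, Lemma~\ref{lem:inv} and its mirror would give both $U_\e\to E_+$ and $U_\e\to E_-$ inside this interval. So such a point $x^*\in(x_b,x_a)$ exists. By Lemma~\ref{lem:slide}, $x^*$ is unique and its wave $\Phi$ is unique up to translation. Moreover,
\begin{equation}\label{eq:sides}
A\text{ invades on }[0,x^*),\qquad B\text{ invades on }(x^*,1].
\end{equation}
Set
\[
W=-\Phi',\quad L_0=D\partial_{yy}+J(x^*,\Phi),\quad g_0=g(x^*,\Phi),\quad\Lambda(x)=\operatorname{diag}\Big(\frac{F_A(x)}{F_A(x^*)},\frac{F_B(x)}{F_B(x^*)}\Big).
\]

\begin{lemme}\label{lem:ker}
If $v\in C^2(\R)$ is bounded and $L_0v\le0$, then $v$ is a multiple of $W$.
\end{lemme}

\begin{proof}
By \eqref{eq:p}, $L_0(\cosh(\mu y)p)\ll0$ on $|y|\ge R$, for large $R$ and small $\mu>0$. Let $s$ be the least real number such that $v+sW\ge0$ on $[-R,R]$. Let $q\ge0$ be the least number such that $v+sW+q\cosh(\mu y)p\ge0$ on $\R$. If $q>0$, some component has a zero minimum in $|y|>R$, which is impossible. So $v+sW\ge0$ on $\R$, and one component vanishes somewhere. By the strong maximum principle, $v+sW\equiv0$.
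\end{proof}

The matrices $D^{-1}J(x^*,E_\pm(x^*))$ have negative eigenvalues. The first order system associated with $L_0$ therefore has hyperbolic limits at $\pm\infty$, each with two stable and two unstable directions. Consequently, $\Phi$ converges exponentially, $L_0:H^2(\R)\to L^2(\R)$ is Fredholm of index zero, and the elements of the kernel of its adjoint decay exponentially together with their derivatives (see~\cite{Palmer} and~\cite[Chapter 4]{VVV}). By Lemma~\ref{lem:ker}, $\ker L_0=\R W$ and $W$ is not in the range of $L_0$. So there is a unique $W^*$ in the kernel of the adjoint such that $\int W^*\cdot W\,dy=1$.

\begin{lemme}\label{lem:kappa}
Near $x^*$ there is a wave, whose speed $c(x)$ is unique and $C^1$. Moreover,
\begin{equation}\label{eq:kappa}
\kappa=-c'(x^*)=\int_\R W^*\cdot g_0\,dy>0 .
\end{equation}
\end{lemme}

\begin{proof}
We look for $u=\Lambda(x)(\Phi+v)$, with $v\in H^2(\R)$ and $v_1(0)=0$. The map $(v,c,x)\mapsto Du''+cu'+f(x,u)\in L^2(\R)$ is $C^1$. Its derivative in $(v,c)$ at $(0,0,x^*)$ is the isomorphism $(v,c)\mapsto L_0v-cW$. The implicit function theorem gives a $C^1$ branch of solutions.

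These solutions are $C^1$-close to $\Phi$, so $a,b>0$ and $u'\ll0$ on a large fixed interval. Outside this interval, the maximum principle gives first $a,b\ge0$ and then, by \eqref{eq:p}, $u'\le0$. So they are waves, and the speed is unique by Lemma~\ref{lem:slide}.

As in~\cite[Section 4]{PQT}, we now differentiate in $x$. The bounded function $\partial_xu|_{x^*}$ solves $L_0\partial_xu=g_0+c'(x^*)W$. Testing against $W^*$ gives the formula. If $c'(x^*)\ge0$, then $L_0(-\partial_xu)\ll0$, which contradicts Lemma~\ref{lem:ker}.
\end{proof}

Since $\kappa\ne0$, we can fix the translate $\Phi=(a,-b)$ by the condition
\begin{equation}\label{eq:norm}
\int_\R y\,W^*\cdot g_0\,dy=0 .
\end{equation}

\subsection{The profile}
By \eqref{eq:sides} and Lemma~\ref{lem:inv}, $U_\e$ converges to $E_+$ and to $E_-$, uniformly on compact subsets of $[0,x^*)$ and $(x^*,1]$ respectively. Define $x_\e$ by $A_\e(x_\e)=a(0)$, so that $x_\e\to x^*$. Set
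\[
y=(x-x_\e)/\eta,\qquad P(x)=\Lambda(x)\Phi(y),\qquad p_\e(x)=p(y).
\]

Blow up $U_\e$ at the point where $A_\e$ takes a fixed value lying strictly between $F_A(x^*)$ and the first coordinate of the saddle at $x^*$. Any limit is a nonconstant solution of \eqref{eq:frozen} issued from $E_+(x^*)$. By Lemmas~\ref{lem:frozen} and~\ref{lem:slide}, it is a translate of $\Phi$. It follows that $U_\e(x_\e+\eta y)\to\Phi(y)$ in $C^2_{\rm loc}$. Since $U_\e$ is monotonic, the inner and outer limits combine to give $\|U_\e-P\|_\infty\to0$.

We may therefore fix $R\ge1$ and $\rho_0>0$ such that, for small $\e$,
\begin{equation}\label{eq:core}
\begin{cases}
J(\tilde x,u)\,p_\e(x)\le-2\gamma p_\e(x)&\text{if }|y|\ge R\text{ and }|\tilde x-x|+|u-U_\e(x)|\le\rho_0,\\[3pt]
w(x)\ge m&\text{if }|y|\le R .
\end{cases}
\end{equation}
We call $\{|y|\le R\}$ the \emph{core}. Outside it, $p_\e$ is locally constant.

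\begin{lemme}\label{lem:apriori}
For small $\e$ and all $v\in C^2([0,1];\R^2)$,
\[
\|v\|_\infty\le C\big(\|Lv\|_\infty+|\cB v|+|v_1(x_\e)|\big).
\]
\end{lemme}

\begin{proof}
Comparison with multiples of $p_\e$ outside the core gives
\[
\|v\|_\infty\le C\big(\|Lv\|_\infty+|\cB v|+\max_{\rm core}|v|\big).
\]
If the lemma failed, there would be a sequence with $\e\to0$ and $\|v\|_\infty=1$ along which the right-hand side in the statement tends to $0$. The maximum over the core would stay away from $0$. In the variable $y$, a subsequence would then converge to a bounded nonzero solution of $L_0v=0$ with $v_1(0)=0$. This contradicts Lemma~\ref{lem:ker}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Let $\delta_\e=x_\e-x^*$ and $\tau=\eta+|\delta_\e|$. The function $G(x,u)=f(x,\Lambda(x)u)-\Lambda(x)f(x^*,u)$ is $C^2$, and it vanishes both for $x=x^*$ and for $u=E_\pm(x^*)$. Hence
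\[
|G(x,\Phi(y))|\le C|x-x^*|e^{-m|y|}\le C\tau,\qquad\eta^2DP''+f(x,P)=G(x,\Phi(y))+O(\eta)=O(\tau).
\]
So $v=U_\e-P$ satisfies $Lv=O(\tau+|v|^2)$, $\cB v=O(\eta)$ and $v_1(x_\e)=O(\tau)$. Since $\|v\|_\infty\to0$, Lemma~\ref{lem:apriori} gives $\|v\|_\infty\le C\tau$.

It follows that $r(y)=U_\e(x_\e+\eta y)-\Phi(y)$ satisfies $|r|\le C\tau(1+|y|)$. By Taylor's formula,
\[
L_0r=(\delta_\e+\eta y)g_0+O\big(\tau^2(1+|y|)^2\big).
\]
We test this identity against $W^*$ on the rescaled interval, where the boundary terms are exponentially small. By \eqref{eq:kappa} and \eqref{eq:norm}, we get $\kappa\delta_\e=O(\tau^2)$. Thus $\delta_\e=O(\eta^2)$ and $\tau=O(\eta)$. Replacing $x_\e$ by $x^*$ changes $P$ by $O(\eta)$, which proves (ii).
\end{proof}

We record the resulting estimate
\begin{equation}\label{eq:inner}
|x-x^*|+|U_\e(x)-\Phi(y)|\le C\eta(1+|y|).
\end{equation}

\subsection{The principal eigenvalue}
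Fix a smooth function $0\le\chi\le1$, compactly supported in $(0,1)$ and equal to $1$ near $x^*$. Normalize $\psi$ by $\psi_1(x_\e)=w_1(x_\e)$, and set
\begin{equation}\label{eq:theta}
\theta=(\psi-\chi w)/\eta=\psi/\eta+\chi U_\e' .
\end{equation}

\begin{prop}\label{prop:eig}
We have $\lambda=\kappa\eta+O(\eta^2)$ and $|\theta|+\eta|\theta'|+\eta^2|\theta''|\le C$.
\end{prop}

\begin{proof}
By \eqref{eq:w} and \eqref{eq:harnack},
\[
h:=-L(\chi w)=\eta\chi g-\eta^2D(2\chi'w'+\chi''w)=O(\eta).
\]

\noindent{\it 1st step. The bound $\lambda\le C\eta$.} Let $Z=\chi w-N\eta p_\e$. By \eqref{eq:core}, for a large fixed $N$ we have $-LZ\le0$ outside the core. In the core, $-LZ\le C\eta$ and $Z\ge m/2$. The smallest multiple $s\psi$ lying above $Z$ has $s>0$. It touches $Z$ in some component $i$ at an interior point, where $0<\lambda Z_i\le(-LZ)_i$. This point must belong to the core, and so $\lambda\le C\eta$.

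\noindent{\it 2nd step. Bounds on $\theta$.} We have $\cB\theta=0$, $\theta_1(x_\e)=0$ and
\begin{equation}\label{eq:Ltheta}
-L\theta=\lambda\theta+(\lambda\chi w-h)/\eta .
\end{equation}
The last term is bounded, so Lemma~\ref{lem:apriori} bounds $\theta$. The equation then bounds $\eta^2\theta''$, and interpolation bounds $\eta\theta'$.

\noindent{\it 3rd step. Expansion.} We test \eqref{eq:Ltheta} against $W^*(y)\,dy$. By \eqref{eq:inner}, the terms $L\theta$ and $\lambda\theta$ contribute $O(\eta)$, and $\int W^*\cdot h/\eta\,dy=\kappa+O(\eta)$. Since $w-W=-r'(y)$, an integration by parts gives $\int W^*\cdot\chi w\,dy=1+O(\eta)$. Therefore $\lambda/\eta=\kappa+O(\eta)$.
\end{proof}

\section{Relaxation of the front}\label{sec:rate}

A linearization around $U_\e$ cannot describe a front displaced by more than its width. We use instead a curve of displaced fronts whose tangent at $U_\e$ is exactly the eigenfunction $\psi/\eta$.

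\subsection{Construction of barriers}
For small $|\xi|$, the relation $x=z+\xi\chi(z)$ defines a diffeomorphism of $[0,1]$, which is the identity near the endpoints. Given $\sigma=\pm1$ and constants $K,N,C_1,\xi_0$, define
\begin{equation}\label{eq:barrier}
\begin{cases}
V(t,x)=U_\e(z)+\xi\,\theta(z)+\sigma Q\,p_\e(z),\qquad x=z+\xi(t)\chi(z),\\[3pt]
Q=N\xi^2+C_1\xi_0e^{-\gamma t},\\[3pt]
\dot\xi=-\lambda\xi+\sigma K\eta Q,\qquad|\xi(0)|=\xi_0 .
\end{cases}
\end{equation}
We fix $C_1$, independent of $\e$, such that $C_1p\ge\|\theta\|_\infty+1$.

\begin{lemme}\label{lem:barrier}
There are $K,N$ such that, for every small $\xi_0>0$ and then for all small $\e$, the function $V$ is a supersolution if $\sigma=1$ and a subsolution if $\sigma=-1$. Moreover, with $C$ independent of $\xi_0$,
\begin{equation}\label{eq:xi}
\tfrac12\xi_0e^{-\lambda t}\le|\xi(t)|\le\tfrac32\xi_0e^{-\lambda t},\qquad Q\le C|\xi| .
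\end{equation}
\end{lemme}

\begin{proof}
\noindent{\it 1st step. The differential equation.} Let $K,N$ be given, and put $X=\xi e^{\lambda t}$. As long as $|X|\le2\xi_0$, we have
\[
|X(t)-X(0)|\le K\eta\Big(\frac{4N\xi_0^2}{\lambda}+\frac{C_1\xi_0}{\gamma-\lambda}\Big).
\]
Since $\lambda\sim\kappa\eta$, this is at most $\xi_0/2$ for small $\xi_0$ and $\eta$. This proves \eqref{eq:xi}. Under the same smallness conditions, $|\dot\xi|\le\eta$ and $\dot Q\ge-\frac32\gamma Q$.

\noindent{\it 2nd step. The residual is quadratic.} Let $V^0=U_\e(z)+\xi\theta(z)$, viewed as a function of $(\xi,x)$. Then
\[
V^0_x=\frac{U_\e'+\xi\theta'}{1+\xi\chi'},\qquad V^0_{xx}=\frac{U_\e''+\xi\theta''}{(1+\xi\chi')^2}-\frac{\xi\chi''(U_\e'+\xi\theta')}{(1+\xi\chi')^3},\qquad V^0_\xi=\theta-\chi V^0_x,
\]
where the functions $U_\e,\theta,\chi$ and their derivatives are evaluated at $z$. Consider
\[
\mathcal R(\xi,z)=-\lambda\xi V^0_\xi-\eta^2DV^0_{xx}-f\big(z+\xi\chi,\,U_\e+\xi\theta\big).
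\]
At fixed $z$, the derivative $\partial_\xi^2\mathcal R$ is bounded independently of $\e$. This follows from Proposition~\ref{prop:eig} and the bound $\eta|U_\e'|+\eta^2|U_\e''|\le C$. Clearly $\mathcal R(0,z)=0$. Using \eqref{eq:theta}, we also find
\begin{align*}
\partial_\xi\mathcal R(0,z)&=-\lambda(\theta-\chi U_\e')-\eta^2D(\theta''-2\chi'U_\e''-\chi''U_\e')-\chi\partial_xf-J\theta\\
&=-(L+\lambda)\psi/\eta-\chi\,(LU_\e'+\partial_xf)=0 .
\end{align*}
Hence $|\mathcal R|\le C_0\xi^2$, with $C_0$ independent of all the parameters in \eqref{eq:barrier}.

\noindent{\it 3rd step. The inequalities.} Write $\tilde p(t,x)=p_\e(z)$ and $\bar J=\int_0^1J(x,V^0+s\sigma Q\tilde p)\,ds$. Then
\[
\sigma\mathcal N[V]=\sigma\mathcal R+KQ\,\eta V^0_\xi+\dot Q\tilde p+Q\big(\tilde p_t-\eta^2D\tilde p_{xx}-\bar J\tilde p\big),\qquad\eta V^0_\xi=\frac{\chi w}{1+\xi\chi'}+O(\eta+\xi_0).
\]
Let $\mu>0$ be a lower bound for the components of $p$. If $z$ is outside the core, the derivatives of $\tilde p$ vanish, and \eqref{eq:core} gives
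\[
\sigma\mathcal N[V]\ge-C_0\xi^2+\big(\tfrac12\gamma\mu-CK(\eta+\xi_0)\big)Q .
\]
If $z$ is in the core, then $\chi=1$ and $w\ge m$. The last bracket in the identity is bounded, because $|\dot\xi|\le\eta$. So
\[
\sigma\mathcal N[V]\ge-C_0\xi^2+\big(Km-C-CK(\eta+\xi_0)\big)Q .
\]
Here $C$ does not depend on $K$ or $N$. Choose $K$ such that $Km-C\ge\gamma\mu/2$, and set $N=4C_0/(\gamma\mu)$. Then take $\xi_0$ and $\eta$ so small that $CK(\eta+\xi_0)\le\gamma\mu/4$. We obtain $\sigma\mathcal N[V]\ge0$ everywhere.

Finally, $z=x$ near the endpoints and $\cB\theta=0$. Hence $\sigma(\cB V-\cB U_\e)=Q\,(p_+,p_-)\ge0$.
\end{proof}

\subsection{The two-sided estimate}

\begin{proof}[Proof of \eqref{eq:rate}]
We fix a small $\xi_0$, such that in particular $\chi=1$ on $[x^*-4\xi_0,x^*+4\xi_0]$.

\noindent{\it 1st step. Upper bounds.} Let $U$ be a solution with $0\le A,B\le M$ initially. By \eqref{eq:sides}, we can apply Lemma~\ref{lem:inv} and its mirror with $\rho=\xi_0/4$, which provides a time $T/\eta$. We then use \eqref{eq:sand} with $s=T/\eta$ and $t=T'/\eta$, where $T'$ is large, depending on $M$. At time $t_0=(T+T')/\eta$ we obtain
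\[
U(t_0)\le E_++\xi_0/2\ \text{ on }[0,1],\qquad U(t_0)\le E_-+\xi_0/2\ \text{ on }[x^*+\xi_0/2,1].
\]
The required smallness of $\e$ does not depend on $M$.

Let $V^+$ be the barrier with $\sigma=1$ and $\xi(0)=\xi_0$. By the choice of $C_1$, we have $V^+(0,x)\ge U_\e(z)+\xi_0$, with $z\le x$. If $x\le x^*+\xi_0/2$, then $z\le x^*-\xi_0/2$, and so $U_\e(z)\ge E_+(z)-o(1)\ge E_+(x)-o(1)$. For every $x$, we have $U_\e(z)\ge U_\e(x)\ge E_-(x)-o(1)$. Thus $U(t_0)\le V^+(0)$.

In the same way, $U(t_0)\ge V^-(0)$, where $V^-$ is the barrier with $\sigma=-1$ and $\xi(0)=-\xi_0$. By comparison,
\[
V^-(t)\le U(t_0+t)\le V^+(t),\qquad t\ge0 .
\]
For either barrier, $|V-U_\e(x)|\le|U_\e(z)-U_\e(x)|+C|\xi|$ and $|z-x|\le|\xi|$. Since $U_\e$ is bounded and monotonic, with $|U_\e'|\le C/\eta$, we get
\[
\|V-U_\e\|_{L^1}\le C|\xi|,\qquad\|V-U_\e\|_\infty\le C\min(1,|\xi|/\eta).
\]
As $\lambda t_0\le C$, the upper bounds in \eqref{eq:rate} follow from \eqref{eq:xi} for $t\ge t_0$. For $t\le t_0$ they follow from the boundedness of the solutions.

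\noindent{\it 2nd step. Lower bounds.} Now let $V$ be the barrier with $\sigma=-1$ and $\xi(0)=+\xi_0$. Then $V(0,x)\le U_\e(z)\le E_+(0)$, so $\overline U(t)\ge V(t)$ for all $t$. On the interval $I=[x_\e,x_\e+\xi+\eta]$ we have $z=x-\xi$. Hence the first component $\overline A$ of $\overline U$ satisfies
\begin{align*}
\int_I\big(\overline A(t,x)-A_\e(x)\big)\,dx&\ge\int_{x_\e-\xi}^{x_\e}A_\e-\int_{x_\e+\eta}^{x_\e+\eta+\xi}A_\e-C\xi(\xi+\eta)\\
&\ge\xi\,\big(A_\e(x_\e)-A_\e(x_\e+\eta)-C(\xi+\eta)\big).
\end{align*}
The difference $A_\e(x_\e)-A_\e(x_\e+\eta)$ tends to $a(0)-a(1)>0$. For small $\xi_0$ and $\e$, the integral is therefore at least $m\xi$. It follows that $\mathcal E_1(t)\ge m\xi$ and $\mathcal E_\infty(t)\ge m\xi/(\xi+\eta)$. We conclude with \eqref{eq:xi}.
\end{proof}

Together with Proposition~\ref{prop:eig}, this completes the proof of Theorem~\ref{th:main}.

\begin{remark}
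Consider the same kinetics in a cylinder $(0,1)\times\omega$, with $\omega$ smooth and bounded and with no flux through the lateral boundary. Every solution is trapped between the planar solutions issued from $(A,B)=(0,M)$ and $(M,0)$. So global stability and \eqref{eq:rate} hold there as well, in any dimension.
\end{remark}

\section{Application}\label{sec:app}

\subsection{Model}
The model of neuronal differentiation in~\cite[Section 5]{PQT} is
\[
H_A=F_A(x)-A-s_AB,\qquad H_B=F_B(x)-B-s_BA,
\]
with $s_A,s_B>0$ and positive $C^2$ gradients such that $F_A'<0<F_B'$. Assumptions (H1) and (H2) hold. Assumption (H3) reduces to
\begin{equation}\label{eq:LV}
F_A(0)>\max(s_A,1/s_B)\,F_B(0),\qquad F_B(1)>\max(s_B,1/s_A)\,F_A(1).
\end{equation}
Indeed, a coexistence state satisfies $F_A-s_AF_B=(1-s_As_B)A$ and $s_BF_A-F_B=(s_As_B-1)B$, so these two quantities cannot have the same strict sign.

Under \eqref{eq:LV}, the model is thus globally stable for small $\e$, whatever the value of $s_As_B$. By \eqref{eq:D}, it is globally stable for every $\e$ if, in addition,
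\[
d_A\ge F_A(0)-F_A(1)+s_AF_B(1),\qquad d_B\ge F_B(1)-F_B(0)+s_BF_A(0).
\]
When \eqref{eq:LV} holds and $s_As_B>1$, assumption (H4) is satisfied and Theorem~\ref{th:main} applies. The parameters for which the wave speed vanishes, and which therefore determine $x^*$, are described in~\cite{MXZ}.

\subsection{An explicit formation time}
Take $s_A=s_B=5$ and $d_A=d_B=d$, with gradients satisfying \eqref{eq:LV}. Consider the point where $F_A$ and $F_B$ take a common value $F$. There, system \eqref{eq:TW} has a standing wave that is polynomial in a hyperbolic tangent, of the kind found in~\cite{RM}:
\[
a=F\omega^2,\qquad b=F(1-\omega)^2,\qquad\omega(y)=\big(1+e^{y\sqrt{F/d}}\big)^{-1}.
\]
So this point is $x^*$. Direct substitution shows that
\[
\widetilde W=\omega(1-\omega)\,(5-2\omega,\ 3+2\omega)
\]
solves the adjoint equation. Using $\omega$ as the variable of integration, we find
\[
\int\widetilde W\cdot W\,dy=\tfrac{19}{15}F,\qquad\int\widetilde W\cdot g_0\,dy=\tfrac76\sqrt{dF}\,\big(F_B'(x^*)-F_A'(x^*)\big).
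\]
Formula \eqref{eq:kappa} then gives
\[
\kappa=\frac{35}{38}\sqrt{\frac dF}\;\big(F_B'(x^*)-F_A'(x^*)\big).
\]
By \eqref{eq:time}, the leading term of the formation time depends on the morphogens only through their level and their slopes at the boundary. It does not involve the width of the bistable zone.

Two questions are not addressed here. Under (H3) alone, we obtain global stability and a lower bound on $\lambda_\e$, but no two-sided estimate like \eqref{eq:rate}. In higher dimensions, our argument does not cover gradients with curved level sets.

\end{document}
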